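\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,allcolors=teal]{hyperref}

\newcommand{\bs}{{\boldsymbol{\sigma}}}
\newcommand{\ba}{{\boldsymbol{\alpha}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\atob}{{a\leftrightarrow b}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\score}{sc}
\DeclareMathOperator{\plu}{plu}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Ins}{Ins}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Rat}{Ratio}
\DeclareMathOperator{\TV}{TV}
\newcommand{\OPT}{\mathrm{OPT}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\allowdisplaybreaks

\title{Optimal Approximation of Scoring Rules\\ from Elicited Incomplete Votes}
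\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A platform with $m$ candidates can often ask each voter to rank only $t<m$ of them. Halpern, Hossain, and Tucker-Foltz characterized the positional scoring rules whose winner can always be found from such queries. We make their characterization quantitative, for every scoring vector and every $t$. We determine exactly the winning margin above which the winner can always be found, and the margin above which one can beat a random guess. We determine the optimal additive loss in score up to absolute constant factors, for both deterministic and randomized algorithms. For monotone rules, we determine the optimal randomized approximation ratio up to constants and a factor of two in $t$. Each answer is the value of a polynomial approximation problem, and the additive bounds extend to finitely many sampled voters. For plurality, the optimal loss with $n\ge m$ voters is of order $\exp(-\Theta(\frac tm\min(t,\log n)))$. With exact responses, its optimal ratio is $\Theta(\sqrt m)$ throughout $m^{1/4}\le t\le m^{1/2}$ and becomes constant at $t=\Theta(\sqrt{m\log m})$.
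\end{abstract}

\section{Introduction}

Most voting rules are defined on complete rankings, but a voter facing hundreds of proposals will not supply one. A platform can instead show each participant a small set of candidates and ask for a ranking of that set. With enough participants, it learns how the population ranks any $t$ of the $m$ candidates. It never sees how a single voter ranks all of them.

\citet{HHT} determined which positional scoring rules survive this restriction. Their main theorem identifies a $t$-dimensional space $R_{m,t}$ of scoring vectors. If a vector lies in this space, its winner can always be found. If it does not, no algorithm finds the winner with worst-case probability above $1/m$. In particular, plurality is out of reach even when $t=m-1$.

This dichotomy treats all rules outside $R_{m,t}$ alike, and it does not distinguish a near-tie from a landslide. The hard profiles in its proof for plurality have margins that are exponentially small in $m$. A platform may be content to err on such profiles, provided that it recognizes clear winners and never selects a poor candidate. We therefore ask the following question. Given any scoring rule and any query size, how close to the correct outcome can an algorithm get?

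\subsection{Contributions}

Our first result (Theorem~\ref{thm:main}) replaces membership in $R_{m,t}$ by a measure of distance from it. Translate the scoring vector $\ba$ to have mean zero, and let $\err(\ba,t)$ be the least $e$ for which
\[
\ba\le q\le\lambda\ba+e\qquad\text{for some } q\in R_{m,t}\text{ and }\lambda\in[0,1].
\]
The optimal additive loss of a randomized algorithm lies between $\err/4$ and $\err$. The upper bound comes from a simple rule: select a $q$-winner with probability $\lambda$, and a uniformly random candidate otherwise. A second, one-sided approximation error gives the \emph{exact} margin up to which no algorithm can beat probability $1/m$. Together, the two notions of error also give the optimal deterministic loss within a factor of three. The characterization of \citet{HHT} is the special case that asks whether these errors are zero.

We then find the \emph{exact} margin above which the winner can always be identified (Theorem~\ref{thm:exact}). It is the value of an approximation problem for polynomials in two variables, and it can be computed by a linear program of size polynomial in $m$.

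Additive bounds say little when the best score is small, so we next consider approximation ratios (Theorem~\ref{thm:ratio}). For every nonnegative, nonincreasing $\ba$, we give a quantity $\Phi(\ba,t)$ such that queries of size $t$ cannot achieve a ratio below $\Phi/24$, while queries of size $2t$ achieve $36\Phi$. The algorithm combines polynomial approximation with a variant of stable lotteries.

Theorem~\ref{thm:samples} drops the assumption that responses are exact. When each of $n$ sampled voters answers one query, it characterizes the optimal loss of nonadaptive algorithms up to a constant and a factor $O(\log m)$ in $n$. It also bounds how much adaptivity can save. Finally, Theorem~\ref{thm:plurality} evaluates all of these quantities for plurality, including the whole tradeoff between the margin and the probability of success. One consequence is that a small constant loss needs queries of size $\Theta(\sqrt m)$ with exact responses, but of size $\Theta(m/\log m)$ with polynomially many voters.

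\subsection{Related Work}

The model is that of \citet{HHT}. The positive half of their theorem goes back to \citet{BS}, who estimate scores in $R_{m,t}$ by awarding points within random subsets. Our sampling algorithm has the same form, with points chosen by a convex program. Bentert and Skowron also prove approximation bounds for top-truncated ballots, a different kind of information. \citet{OGGHT} study the subset size needed to compute measures of disagreement. They use profiles in which one candidate has a prescribed position distribution and the others are ordered uniformly, and our construction mixes profiles of this kind. Minimax regret for incomplete votes was studied by \citet{LB}, and winner prediction from sampled complete rankings under a margin assumption by \citet{DB}.

Duality between matching moments and polynomial approximation is classical. It underlies approximate inclusion--exclusion \citep{LN} and the method of sandwiching polynomials \citep{Bazzi}. Selecting a winner differs from estimating a score, because an error matters only for a candidate who might win. This is the reason for the parameter $\lambda$ above. To evaluate our bounds for specific rules, we use known results on approximate degree \citep{Paturi,BCWZ,deWolf}.

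Stable lotteries are due to \citet{CJMW}. \citet{EKPS} mix one with the uniform lottery to obtain $O(\sqrt m)$ utilitarian distortion, and \citet{CRTW} use them in metric voting with rankings of small subsets. \citet{CLRVW} apply general functions to a candidate's rank within a lottery. Our lottery draws on these ideas, and weights that function by a polynomial approximation of the scoring vector.

For sampled voters, we use the Hellinger modulus of \citet{DL} and adapt the saddle-point estimator of \citet{JN}. Estimating a plurality score from subsets resembles lossy population recovery \citep{PSW,DOS}. The three-lines argument in Section~\ref{sec:plurality} is that of \citet{PSW}.

\section{Preliminaries}

\subsection{Voter preferences}

Let $C$ be a set of $m\ge3$ candidates. A \emph{ranking} $\sigma$ is a linear order on $C$, and $\pos_\sigma(c)\in[m]$ is the position of $c$, with $1$ the best. A \emph{profile} $\bs$ is a probability distribution over rankings. We write $\bs|_Q$ for the induced profile on $Q\subseteq C$, and $\bs^\atob$ for the profile with the names $a$ and $b$ exchanged. Convex combinations of profiles are mixtures.

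We write $\Delta_m$ for the set of distributions on $[m]$, $u$ for the uniform distribution, and $e_j$ for the $j$th unit vector. The mean of the entries of $q\in\R^m$ is $\bar q$. Inequalities between vectors are coordinatewise, and a scalar stands for a constant vector. We set $x_+=\max(x,0)$ and $\kappa=m/(m-1)$.

\subsection{Voting rules}

A \emph{scoring vector} $\ba\in\R^m$ gives candidate $c$ the score $\score^\ba(c)=\E_{\sigma\sim\bs}[\alpha_{\pos_\sigma(c)}]$. We omit the superscript when it is $\ba$. The scores of the $m$ candidates average to $\bar\ba$. The largest score is $\OPT$, and the \emph{margin} of $a$ is $\score(a)-\max_{c\ne a}\score(c)$. Plurality is the vector $e_1$, and its scores are written $\plu(c)$.

A vector is \emph{centered} if $\bar\ba=0$. Centering does not change differences of scores. If $\ba$ is centered and $a$ has margin at least $\gamma$, then
\begin{equation}\label{eq:margin}
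\score(a)=\frac1m\sum_{c\ne a}\bigl(\score(a)-\score(c)\bigr)\ge\gamma/\kappa .
\end{equation}

\subsection{Query model}

Fix $1\le t<m$. A \emph{$t$-query} is a set $Q$ of at most $t$ candidates, and its response is $\bs|_Q$. Except in the sampling model of Section~\ref{sec:samples}, an algorithm may make any number of queries. Profiles are \emph{$t$-indistinguishable} if they give the same response to every $t$-query. It is enough to check sets of size exactly $t$.

A candidate in position $j$ has position $r$ among itself and $t-1$ uniformly chosen others with probability
\[
K_{jr}=\binom{j-1}{r-1}\binom{m-j}{t-r}\Big/\binom{m-1}{t-1}.
\]
The space $R_{m,t}$ of \citet{HHT} is the column span of the $m\times t$ matrix $K$. The columns are polynomials in $j$ of degree $t-1$. They are independent because $K_{jr}=0$ for $j<r$ and $K_{rr}>0$. Hence $R_{m,t}$ consists of the polynomials of degree less than $t$, restricted to $[m]$. For $p,p'\in\Delta_m$, we write $p\equiv p'$ if $pK=p'K$. Equivalently, $q\cdot p=q\cdot p'$ for all $q\in R_{m,t}$.

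For a fixed candidate $a$, a monomial of degree less than $t$ in the indicators $\one[b\succ_\sigma a]$ involves at most $t$ candidates. So $t$-queries determine the expectation of every polynomial of degree less than $t$ in these indicators. Since $\pos_\sigma(a)=1+\sum_b\one[b\succ_\sigma a]$, they determine $\score^q(a)$ for all $q\in R_{m,t}$.

We use three measures of performance.
\begin{itemize}
\item \emph{Margins.} For $2\le k\le m$, let $\Gamma_k$ be the largest $\gamma$ such that there are $k$ profiles, all $t$-indistinguishable, in which $k$ distinct candidates respectively have margin at least $\gamma$. Thus $\Gamma_2\ge\dots\ge\Gamma_m\ge0$.
\item \emph{Regret.} The regret of an algorithm is the supremum over profiles of $\OPT-\E[\score(\text{output})]$. Its infimum over randomized algorithms is $\Reg^{\rm rand}$, and over deterministic algorithms is $\Reg^{\rm det}$.
\item \emph{Ratio.} For $\ba\ge0$, $\Rat(\ba,t)$ is the infimum over randomized algorithms of the supremum over profiles of $\OPT/\E[\score(\text{output})]$. For $t\ge m$ it equals $1$.
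\end{itemize}

The numbers $\Gamma_k$ determine the probability of success. Suppose that the winner is promised to have margin at least $\gamma>0$, and let $k$ be the largest index with $\Gamma_k\ge\gamma$, or $k=1$ if there is none. Then the optimal worst-case probability of finding the winner is exactly $1/k$. Indeed, after all queries at most $k$ candidates are consistent with the promise, and an algorithm can choose uniformly among them. Conversely, it has the same output distribution on $k$ indistinguishable profiles. So the winner can always be found if and only if $\gamma>\Gamma_2$, and a random guess can be beaten if and only if $\gamma>\Gamma_m$.

\section{An Insertion Construction}

For $c\in C$ and $p\in\Delta_m$, let $\Ins(c,p)$ be the profile that ranks $C\setminus\{c\}$ uniformly at random and inserts $c$ at an independent position drawn from $p$. Given $p,p'\in\Delta_m$ and a set $T$ of $k$ candidates, define for each $a\in T$
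\begin{equation}\label{eq:family}
\bs^a=\frac1k\Bigl(\Ins(a,p)+\sum_{b\in T\setminus\{a\}}\Ins(b,p')\Bigr).
\end{equation}

\begin{lemma}\label{lem:ins}
These profiles have the following properties.
\begin{enumerate}
\item Let $|Q|=t$. If $c\notin Q$, then $\Ins(c,p)|_Q$ is uniform. Otherwise it is a uniform ranking of $Q\setminus\{c\}$, with $c$ inserted at an independent position drawn from $pK$.
\item If $p\equiv p'$, the profiles $\bs^a$ are $t$-indistinguishable. If $p\equiv u$, the profiles $\Ins(c,p)$, $c\in C$, are $t$-indistinguishable.
\item In $\Ins(c,p)$, candidate $c$ has score $\ba\cdot p$, and every other candidate has score $(m\bar\ba-\ba\cdot p)/(m-1)$.
\item If $\ba$ is centered, then $a$ has margin at least $\frac\kappa k\bigl(\ba\cdot p-(\ba\cdot p')_+\bigr)$ in $\bs^a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $c\notin Q$ of (1) is immediate. If $c\in Q$, the candidates of $Q\setminus\{c\}$ occupy a uniformly random set $A$ of $t-1$ of the $m-1$ places in the ranking of $C\setminus\{c\}$. Their relative order is uniform and independent of $A$. When $c$ is inserted at position $j$, its position within $Q$ is $1+|A\cap[j-1]|$, whose distribution is row $j$ of $K$. This proves (1).

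By (1), the responses of $\Ins(c,p)$ depend on $p$ only through $pK$. Replacing $p$ by $p'$ in \eqref{eq:family} gives a profile that does not depend on $a$, and $\Ins(c,u)$ is the uniform profile. This proves (2). Part (3) follows from symmetry, since the scores sum to $m\bar\ba$.

For centered $\ba$, part (3) says that all candidates in $\Ins(c,p)$ receive the same score, except that $c$ receives an extra $\kappa\,\ba\cdot p$. So in $\bs^a$, candidate $a$ leads the rest of $T$ by $\frac\kappa k(\ba\cdot p-\ba\cdot p')$, and leads the candidates outside $T$ by $\frac\kappa k\,\ba\cdot p$.
\end{proof}

The distributions $p$ and $p'$ will come from linear programming duality.

\begin{lemma}\label{lem:dual}
For every $\ba\in\R^m$ and every compact interval $I$,
\begin{align}
\min\{e:\ \ba\le q\le\lambda\ba+e,\ q\in R_{m,t},\ \lambda\in I\}
&=\max_{p\equiv p'}\ \min_{\lambda\in I}\ (\ba\cdot p-\lambda\,\ba\cdot p'),\label{eq:dual1}\\
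\min\{\bar q:\ q\ge\ba,\ q\in R_{m,t}\}&=\max_{p\equiv u}\ \ba\cdot p.\label{eq:dual2}
\end{align}
\end{lemma}

\begin{proof}
Since $R_{m,t}$ contains the constants, the left sides equal
\[
\min_{q,\lambda}\ \max_{p,p'\in\Delta_m}\bigl[(\ba-q)\cdot p+(q-\lambda\ba)\cdot p'\bigr]
\quad\text{and}\quad
\min_q\ \max_{p\in\Delta_m}\bigl[(\ba-q)\cdot p+q\cdot u\bigr],
\]
where $q$ ranges over all of $R_{m,t}$. By linear programming duality, we may exchange the minimum and the maximum. The infimum over $q$ is then $-\infty$ unless $p\equiv p'$ in the first case, or $p\equiv u$ in the second. When that condition holds, the terms in $q$ cancel.
\end{proof}

\section{Approximately Computable Voting Rules}

\subsection{Characterization of margins and regret}

For centered $\ba$, define
\begin{align*}
\err(\ba,t)&=\min\{e:\ \ba\le q\le\lambda\ba+e,\ q\in R_{m,t},\ \lambda\in[0,1]\},\\
\up(\ba,t)&=\min\{\bar q:\ q\ge\ba,\ q\in R_{m,t}\}.
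\end{align*}
We write $\err$ for $\err(\ba,t)$. By \eqref{eq:dual1},
\begin{equation}\label{eq:err}
\err=\max_{p\equiv p'}\bigl(\ba\cdot p-(\ba\cdot p')_+\bigr).
\end{equation}

\begin{theorem}\label{thm:main}
For every centered $\ba\in\R^m$ and every $1\le t<m$:
\begin{enumerate}
\item $\frac\kappa k\err\le\Gamma_k\le\kappa\err$ for all $2\le k\le m$.
\item $\Gamma_m=\kappa\up(\ba,t)$.
\item $\frac14\err\le\Reg^{\rm rand}\le\err$.
\item $\frac13\bigl(\err+\up(-\ba,t)\bigr)\le\Reg^{\rm det}\le\err+\up(-\ba,t)$.
\end{enumerate}
\end{theorem}

If $\ba\in R_{m,t}$, then $\err=0$. Otherwise $\up(\ba,t)>0$, because $q\ge\ba$ and $\bar q\le0$ force $q=\ba$. Parts (1) and (2) therefore contain the characterization of \citet[Theorem~2]{HHT}.

\begin{proof}
Let $q$ and $\lambda$ attain $\err$. In every profile, every candidate $c$ satisfies
\begin{equation}\label{eq:sandwich}
\score(c)\le\score^q(c)\le\lambda\score(c)+\err .
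\end{equation}

(1) The lower bound follows from \eqref{eq:err} and Lemma~\ref{lem:ins}. For the upper bound, take two indistinguishable profiles in which $a$ and $b$, respectively, have margin at least $\gamma$. The profiles have the same $q$-scores, and we may assume $\score^q(a)\le\score^q(b)$. In the profile where $a$ has margin at least $\gamma\ge0$, inequalities \eqref{eq:sandwich} and \eqref{eq:margin} give
\[
\err\ge\score(a)-\lambda\score(b)=\lambda\bigl(\score(a)-\score(b)\bigr)+(1-\lambda)\score(a)\ge\gamma/\kappa .
\]

(2) By \eqref{eq:dual2}, there is $p\equiv u$ with $\ba\cdot p=\up(\ba,t)$. The $m$ profiles $\Ins(c,p)$ are indistinguishable, and $c$ has margin $\kappa\up(\ba,t)$ in $\Ins(c,p)$. Conversely, take $m$ profiles attaining $\Gamma_m$, and let $q'$ attain $\up(\ba,t)$. The profiles have the same $q'$-scores, so some candidate $c$ has $\score^{q'}(c)\le\bar q'$ in all of them. In the profile belonging to $c$, we get $\Gamma_m/\kappa\le\score(c)\le\bar q'$.

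(3) Let $b$ maximize $\score^q$. Output $b$ with probability $\lambda$, and a uniformly random candidate otherwise. By \eqref{eq:sandwich}, the expected score is
\[
\lambda\score(b)\ge\score^q(b)-\err\ge\OPT-\err .
\]
For the lower bound, take two profiles attaining $\Gamma_2\ge\err/2$. On one of them, the algorithm misses the designated winner with probability at least $\frac12$.

(4) Again let $b$ maximize $\score^q$. If $\score^q(b)>\err$, output $b$. In this case $\lambda\score(b)>0$, so $\score(b)\ge\lambda\score(b)\ge\OPT-\err$. Otherwise $\OPT\le\err$. In that case let $q'$ attain $\up(-\ba,t)$, and output a candidate $c$ minimizing $\score^{q'}$. Then $-\score(c)\le\score^{q'}(c)\le\bar q'$, which proves the upper bound.

A deterministic algorithm misses the designated winner on one of two profiles attaining $\Gamma_2$, so $\Reg^{\rm det}\ge\err/2$. Next, take $p\equiv u$ with $\ba\cdot p=-\up(-\ba,t)$. The algorithm has the same output $c$ on all profiles $\Ins(\cdot,p)$, and its loss on $\Ins(c,p)$ is $\kappa\up(-\ba,t)$. Hence $\err+\up(-\ba,t)\le3\Reg^{\rm det}$.
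\end{proof}

For many rules, $\err$ is comparable to the ordinary distance $\dist(\ba,t)=\min_{q\in R_{m,t}}\|\ba-q\|_\infty$.

\begin{lemma}\label{lem:dist}
Let $\ba\ne0$ be centered, and put $\zeta=\max_j\alpha_j/(\max_j\alpha_j-\min_j\alpha_j)$. Then $2\zeta\dist(\ba,t)\le\err\le2\dist(\ba,t)$, and $\up(\pm\ba,t)\le2\dist(\ba,t)$.
\end{lemma}

\begin{proof}
Shifting a best approximation gives $q\in R_{m,t}$ with $\ba\le q\le\ba+2\dist(\ba,t)$, and likewise for $-\ba$. This proves the upper bounds. If $q$ and $\lambda$ attain $\err$, then $(1-\lambda)\max_j\alpha_j\le\err$. Hence
$0\le q-\ba\le\err+(1-\lambda)\lvert\min_j\alpha_j\rvert\le\err/\zeta$,
and shifting $q$ gives the lower bound.
\end{proof}

\subsection{The exact margin threshold}

Theorem~\ref{thm:main} locates $\Gamma_2$ within a factor of two. To find it exactly, we must use the information in queries that contain both rivals. Let $\mathcal F_t$ be the space of functions
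\[
F(i,j)=P(i,j)+q_i-q_j\qquad(1\le i<j\le m),
\]
where $q\in R_{m,t}$ and $P$ is a polynomial of total degree at most $t-2$. For $t=1$ we take $P=0$.

Fix candidates $a$ and $b$. For a distribution $\nu$ on ordered pairs of distinct positions, let $\bs_\nu$ be the profile that draws the positions of $(a,b)$ from $\nu$ and orders the other candidates uniformly.

\begin{lemma}\label{lem:pair}
The threshold $\Gamma_2$ is the largest margin of $a$ in a profile $\bs_\nu$ such that
\begin{equation}\label{eq:balance}
\sum_{i<j}\bigl(\nu(i,j)-\nu(j,i)\bigr)F(i,j)=0\qquad\text{for all }F\in\mathcal F_t .
\end{equation}
\end{lemma}

\begin{proof}
Take profiles $\bs^1$ and $\bs^2$ attaining $\Gamma_2$, with designated winners $a$ and $b$. Average $\frac12(\bs^1+(\bs^2)^\atob)$ over all relabelings of $C\setminus\{a,b\}$. The result has the form $\bs_\nu$ and is indistinguishable from $\bs_\nu^\atob$. The margin of $a$ is a concave function of the profile, so it is at least $\Gamma_2$ in $\bs_\nu$. Conversely, if $\bs_\nu$ and $\bs_\nu^\atob$ are indistinguishable, then the margin of $a$ in $\bs_\nu$ is at most $\Gamma_2$. It remains to show that this indistinguishability is equivalent to \eqref{eq:balance}.

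Write $\psi(i,j)=\nu(i,j)-\nu(j,i)$, and consider a query of size $t$. If it contains neither $a$ nor $b$, the response is uniform.

Suppose that it contains both. A response is uniform given the order of $a$ and $b$ and the numbers $X$ and $Y$ of queried candidates above both and between them. If $a$ and $b$ occupy the positions $i<j$, then
\[
\Pr[X=x,Y=y]=\binom{i-1}{x}\binom{j-i-1}{y}\binom{m-j}{t-2-x-y}\Big/\binom{m-2}{t-2}.
\]
These are polynomials in $(i,j)$ of degree at most $t-2$. They span all such polynomials, since $\E\bigl[\binom Xx\binom Yy\bigr]$ is a nonzero multiple of $\binom{i-1}x\binom{j-i-1}y$ whenever $x+y\le t-2$. So the two profiles agree on these queries exactly when $\sum_{i<j}\psi(i,j)P(i,j)=0$ for all $P$ of degree at most $t-2$.

Finally, suppose that the query contains $a$ but not $b$; the opposite case is symmetric. Deleting $b$ leaves an insertion profile on $m-1$ candidates. By the argument for Lemma~\ref{lem:ins}(1), the response determines, and is determined by, the moments of degree less than $t$ of the position of $a$ in that profile. So the two profiles agree exactly when $\sum_{i<j}\psi(i,j)(q(i)-q(j-1))=0$ for all $q$ of degree less than $t$. Since $q(j)-q(j-1)$ has degree at most $t-2$, the two conditions together are \eqref{eq:balance}.
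\end{proof}

\begin{theorem}\label{thm:exact}
For every centered $\ba\in\R^m$ and every $1\le t<m$,
\[
\Gamma_2=\min_{\lambda\in[0,1],\ F\in\mathcal F_t}\ \max_{i<j}\left\{\left|\frac{1+\lambda}2(\alpha_i-\alpha_j)-F(i,j)\right|+\frac{(1-\lambda)m}{2(m-2)}(\alpha_i+\alpha_j)\right\}.
\]
\end{theorem}

\begin{proof}
In $\bs_\nu$, each candidate other than $a$ and $b$ has score $-\E_\nu[\alpha_i+\alpha_j]/(m-2)$. The margin of $a$ is therefore $\min_{\lambda\in[0,1]}\E_\nu[G_\lambda(i,j)]$, where
\[
G_\lambda(i,j)=\alpha_i-\lambda\alpha_j+(1-\lambda)\frac{\alpha_i+\alpha_j}{m-2}
=\frac{1+\lambda}2(\alpha_i-\alpha_j)+\frac{(1-\lambda)m}{2(m-2)}(\alpha_i+\alpha_j).
\]
Extend each $F\in\mathcal F_t$ by $F(j,i)=-F(i,j)$, so that \eqref{eq:balance} reads $\E_\nu[F]=0$. Lemma~\ref{lem:pair} and linear programming duality give
\[
\Gamma_2=\max_\nu\ \inf_{\lambda,F}\ \E_\nu[G_\lambda-F]=\min_{\lambda,F}\ \max_{i\ne j}\ \bigl(G_\lambda(i,j)-F(i,j)\bigr).
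\]
Taking the larger of the terms for $(i,j)$ and $(j,i)$ produces the absolute value.
\end{proof}

\subsection{Approximation ratios}

In this subsection $\ba$ is not centered. We assume $\alpha_1\ge\dots\ge\alpha_m\ge0$ and $\mu:=\bar\ba>0$. Define
\begin{align*}
\Psi(\ba,t)&=\min\{\rho\ge1:\ \ba\le q\le\rho\ba+\rho^2\mu\text{ for some }q\in R_{m,t}\},\\
\Phi(\ba,t)&=\max\Bigl(\Psi(\ba,t),\ \frac{\alpha_1}{\mu t^2}\Bigr).
\end{align*}
The constant polynomial $q=\alpha_1$ shows that $\Psi\le\sqrt{\alpha_1/\mu}\le\sqrt m$. We first record two standard facts about how sharply a polynomial can concentrate at an endpoint.

\begin{lemma}\label{lem:bump}
\begin{enumerate}
\item For each integer $s\ge1$, there is a polynomial $g_s$ of degree $2s-2$ such that $g_s(0)=1$, $g_s\ge\frac12$ on $[0,\frac1{4s^2}]$, and $0\le g_s(x)\le\min(1,(s^2x)^{-2})$ on $(0,1]$. In particular, $\int_0^1g_s\le2/s^2$ and $\sum_{i=1}^Ng_s(i/N)\le2N/s^2$ for all $N\ge1$.
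\item Every $q\in R_{m,t}$ with $q\ge e_1$ has $\bar q\ge1/(24t^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Define $g_s(\sin^2\theta)=(\sin(s\theta)/(s\sin\theta))^4$ for $\theta\in[0,\pi/2]$. This is a polynomial of degree $2s-2$ in $\sin^2\theta$. The upper bound follows from $\lvert\sin s\theta\rvert\le\min(1,s\sin\theta)$. If $\sin\theta\le\frac1{2s}$, then $s\theta\le\pi/4$, and so $g_s\ge(\sin(\pi/4)/(\pi/4))^4>\frac12$. The last two claims hold because the majorant is nonincreasing and has integral at most $2/s^2$.

(2) If $t^2>(m-1)/2$, then $\bar q\ge1/m\ge1/(3t^2)$. Otherwise, let $B\ge1$ be the maximum of $q$ on $[m]$, and let $B'$ be the maximum of $|q|$ on the real interval $[1,m]$. Markov's inequality gives $|q'|\le2t^2B'/(m-1)$ on this interval. Every point of it is within $\frac12$ of an integer, so $B'\le B+B'/2$. Thus $|q'|\le4t^2B/(m-1)$, and $q\ge B/2$ within distance $(m-1)/(8t^2)$ of an integer maximizer. At least $(m-1)/(8t^2)$ elements of $[m]$ lie within this distance. Hence $\bar q\ge(m-1)/(16mt^2)\ge1/(24t^2)$.
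\end{proof}

The next lemma gives the algorithm. It finds a lottery under which no candidate gains much score from the voters who rank it above nearly all of the lottery's mass.

\begin{lemma}\label{lem:lottery}
Let $q$ be a polynomial of degree at most $d$ with $\ba\le q\le\rho\ba+B$ on $[m]$, where $\rho,B\ge0$. For every integer $s\ge1$,
\[
\Rat(\ba,\,d+2s-1)\le2\max\Bigl(4s^2+2\rho,\ \frac{4B}{s^2\mu}\Bigr).
\]
\end{lemma}

\begin{proof}
For a lottery $\ell$ on $C$, a ranking $\sigma$, and a candidate $a$, put
\[
x_a=\sum_b\ell_b\one[b\succ_\sigma a],\qquad G_a=2\int_0^1g_s(x_a+y\ell_a)\,dy,\qquad V_a(\ell)=\E_{\sigma\sim\bs}\bigl[q_{\pos_\sigma(a)}G_a\bigr].
\]
The quantity inside the expectation is a polynomial of degree at most $d+2s-2$ in the indicators $\one[b\succ_\sigma a]$. So queries of size $d+2s-1$ determine the continuous map $\ell\mapsto V(\ell)$.

By Brouwer's theorem, some lottery $\ell$ equals the Euclidean projection of $\ell+V(\ell)$ onto the simplex. This lottery satisfies
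\begin{equation}\label{eq:stable}
V_a(\ell)\le\sum_c\ell_cV_c(\ell)\qquad\text{for all }a\in C.
\end{equation}
Let $S=\sum_c\ell_c\score(c)$. For each $\sigma$, the intervals $[x_c,x_c+\ell_c]$ tile $[0,1]$, so $\sum_c\ell_cG_c=2\int_0^1g_s\le4/s^2$. Also $0\le G_c\le2$. Using $q\le\rho\ba+B$, we obtain
\begin{equation}\label{eq:average}
\sum_c\ell_cV_c(\ell)\le2\rho S+4B/s^2 .
\end{equation}

Next, every $\sigma$ and $a$ satisfy
\[
\alpha_{\pos_\sigma(a)}\le q_{\pos_\sigma(a)}G_a+4s^2\sum_c\ell_c\,\alpha_{\pos_\sigma(c)} .
\]
Both terms on the right are nonnegative. If $x_a+\ell_a\le1/(4s^2)$, then $G_a\ge1$ and the first term suffices. Otherwise, more than $1/(4s^2)$ of the mass of $\ell$ is ranked weakly above $a$, and the second term suffices because $\ba$ is nonincreasing.

Taking expectations and applying \eqref{eq:stable} and \eqref{eq:average} gives $\OPT\le(4s^2+2\rho)S+4B/s^2$. An equal mixture of $\ell$ and the uniform lottery has expected score $(S+\mu)/2$, which proves the lemma.
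\end{proof}

\begin{theorem}\label{thm:ratio}
For every nonzero, nonnegative, nonincreasing $\ba$ and every $1\le t<m$,
\[
\Rat(\ba,t)\ge\tfrac1{24}\Phi(\ba,t)\qquad\text{and}\qquad\Rat(\ba,2t)\le36\,\Phi(\ba,t).
\]
\end{theorem}

\begin{proof}
Write $\Psi=\Psi(\ba,t)$. We begin with the upper bound. If $\Psi\le t^2/4$, apply Lemma~\ref{lem:lottery} with $d=t-1$, $\rho=\Psi$, $B=\Psi^2\mu$, and $s=\lceil\sqrt\Psi\rceil$. The query size is less than $t+2\sqrt\Psi\le2t$. Since $\Psi\le s^2\le4\Psi$, the ratio is at most $36\Psi$.

If $\Psi>t^2/4$, apply the lemma with $q=B=\alpha_1$, $d=\rho=0$, and $s=\lceil t/2\rceil$. The query size is at most $t$. Since $t^2/4\le s^2\le4\Psi$, the ratio is at most $32\Phi$.

For the lower bound we use one family of profiles for each term of $\Phi$. Since $\ba\ge\alpha_1e_1$, Lemma~\ref{lem:bump}(2) and \eqref{eq:dual2} give $p\equiv u$ with $\ba\cdot p\ge\alpha_1/(24t^2)$. Each of the indistinguishable profiles $\Ins(c,p)$ has $\OPT\ge\ba\cdot p$. Averaged over $c$, every fixed candidate has score $\mu$. Hence $\Rat(\ba,t)\ge\alpha_1/(24\mu t^2)$.

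Now let $1\le\rho<\Psi$; if $\Psi=1$, there is nothing left to prove. By \eqref{eq:dual1} with $I=\{\rho\}$, there are $p\equiv p'$ such that $v=\ba\cdot p$ and $v'=\ba\cdot p'$ satisfy $v>\rho v'+\rho^2\mu$. Take the profiles \eqref{eq:family} with $k=\lfloor\rho\rfloor\le m$. Each has $\OPT\ge v/k$. In any insertion profile, a candidate other than the inserted one has score at most $\kappa\mu\le2\mu$. So, averaged over $a\in T$, every fixed candidate has score at most
\[
\frac v{k^2}+\frac{v'}k+2\mu\le\frac vk\Bigl(\frac1k+\frac1\rho+\frac{2k}{\rho^2}\Bigr)\le\frac vk\cdot\frac5\rho .
\]
The algorithm has the same output distribution on all of these profiles, so its ratio on one of them is at least $\rho/5$. Letting $\rho$ tend to $\Psi$ completes the proof.
\end{proof}

\section{Sample Complexity}\label{sec:samples}

Suppose now that $n$ voters are drawn independently from $\bs$, and that voter $i$ reports only a ranking of one set $Q_i$ of $t$ candidates. An algorithm is \emph{nonadaptive} if it chooses all the sets, possibly at random, before seeing any response. Let $\Reg_n^{\rm na}$ and $\Reg_n^{\rm ad}$ be the optimal regrets of nonadaptive and adaptive randomized algorithms. Clearly $\Reg^{\rm rand}\le\Reg_n^{\rm ad}\le\Reg_n^{\rm na}$.

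The squared Hellinger distance $H^2(x,y)=1-\sum_r\sqrt{x_ry_r}$ is jointly convex and satisfies $H^2\le\TV\le\sqrt{2H^2}$, where $\TV$ is total variation distance. For centered $\ba\ne0$, we relax \eqref{eq:err} to the convex program
\[
\omega(h)=\max\bigl\{\ba\cdot p-(\ba\cdot p')_+:\ p,p'\in\Delta_m,\ H^2(pK,p'K)\le h\bigr\}.
\]
The function $\omega$ is concave and nondecreasing, and $\omega(0)=\err\ge0$. It is positive for $h>0$: take $p'=u$, and obtain $p$ by moving a little mass to a position where $\ba$ is largest.

\begin{theorem}\label{thm:samples}
For every centered $\ba\ne0$, every $1\le t<m$, and every $n\ge1$,
\[
\frac18\,\omega\Bigl(\frac m{8nt}\Bigr)\le\Reg_n^{\rm na}\le\frac32\,\omega\Bigl(\frac{m\ln m}{nt}\Bigr)
\qquad\text{and}\qquad
\Reg_n^{\rm ad}\ge\frac18\,\omega\Bigl(\frac1{8n}\Bigr).
\]
\end{theorem}

\begin{proof}
We start with the lower bounds. Let $p,p'$ attain $\omega(h)$, and take the profiles \eqref{eq:family} with $T=\{a,b\}$. Both have margin at least $\omega(h)/2$. By Lemma~\ref{lem:ins}(1) and convexity,
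\[
H^2(\bs^a|_Q,\bs^b|_Q)\le\tfrac h2\,|Q\cap\{a,b\}|\le h .
\]
Include the algorithm's random choices in its transcript. In the adaptive case, conditioning on one voter at a time shows that the two transcript distributions have $1-H^2\ge(1-h)^n$, so $H^2\le nh$. In the nonadaptive case, choose $a$ and $b$ to be the two candidates that appear in the fewest queries in expectation. Subadditivity of $H^2$ over independent responses then gives $H^2\le hnt/m$.

For the stated values of $h$, we get $H^2\le\frac18$, and so $\TV\le\frac12$. On one of the two profiles, the algorithm therefore misses the winner with probability at least $\frac14$. Its regret is at least $\omega(h)/8$.

For the upper bound, put $N=nt/m$, $h=(\ln m)/N$, and $\tau=\omega(h)/(2h)$. For $\varphi\in\R^t$, define
\[
A_\varphi(p)=\sum_r(pK)_r(e^{-\varphi_r}-1),\qquad B_\varphi(p')=\sum_r(p'K)_r(e^{\varphi_r}-1).
\]
Minimizing in each coordinate gives $\inf_\varphi[A_\varphi(p)+B_\varphi(p')]=-2H^2(pK,p'K)$. Consider
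\[
\ba\cdot p-\lambda\,\ba\cdot p'+\tau A_\varphi(p)+\tau B_\varphi(p').
\]
This is convex in $(\varphi,\lambda)\in\R^t\times[0,1]$ and affine in $(p,p')\in\Delta_m^2$. If $H^2(pK,p'K)=h'$, its infimum over $(\varphi,\lambda)$ is at most $\omega(h')-\omega(h)h'/h$. That is at most $\omega(h)$, because $\omega$ is nonnegative, nondecreasing, and concave. By Sion's minimax theorem, for every $\eta>0$ there are $\varphi,\lambda,v_1,v_2$ with $v_1+v_2\le\omega(h)+\eta$ and
\[
\ba\cdot p+\tau A_\varphi(p)\le v_1,\qquad-\lambda\,\ba\cdot p+\tau B_\varphi(p)\le v_2\qquad\text{for all }p\in\Delta_m .
\]

Show each voter an independent, uniformly random set of size $t$. Give $\varphi_r$ points to the candidate whom the voter ranks $r$th, and let $S_c$ be the total of candidate $c$. Let $b$ maximize $S_c$. Output $b$ with probability $\lambda$, and a uniformly random candidate otherwise.

If $p_c$ is the position distribution of $c$, then $\E e^{-S_c}=(1+\frac tmA_\varphi(p_c))^n\le e^{NA_\varphi(p_c)}$, and similarly $\E e^{S_c}\le e^{NB_\varphi(p_c)}$. Hence
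\[
\E e^{-S_c}\le\exp\bigl(\tfrac N\tau(v_1-\score(c))\bigr),\qquad
\E e^{S_c}\le\exp\bigl(\tfrac N\tau(v_2+\lambda\score(c))\bigr).
\]
For a winner $a$, the first bound and Jensen's inequality give $\frac\tau N\E S_a\ge\OPT-v_1$. Summing the second bound over candidates and applying Jensen's inequality gives
\[
\E\max_c\bigl[S_c-\tfrac N\tau(v_2+\lambda\score(c))\bigr]\le\ln m .
\]
Since $S_b\ge S_a$, the expected score of the output is
\[
\lambda\E\score(b)\ge\OPT-v_1-v_2-\tfrac\tau N\ln m\ge\OPT-\tfrac32\omega(h)-\eta.\qedhere
\]
\end{proof}

\section{Plurality, Approval, and Veto}\label{sec:plurality}

We now evaluate the general bounds. The symbol $\asymp$ means equality up to an absolute constant factor. A $\Theta$ in an exponent hides positive absolute constants, which may differ between the upper and the lower bound. We need one published result.

\begin{fact}[\citealp{Paturi,BCWZ,deWolf}]\label{fact:degree}
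Let $1\le r\le(W+1)/2$ and $2^{-W}\le\varepsilon\le\frac13$. The least degree of a real polynomial that is within $\varepsilon$ of $\one[x<r]$ at every $x\in\{0,\dots,W\}$ is $\Theta\bigl(\sqrt{rW}+\sqrt{W\log(1/\varepsilon)}\bigr)$.
\end{fact}

For $r=1$ and degree less than $W$, the best error is at most $\frac12$. It is at least $2^{-W}$, as one sees by taking the $W$th finite difference. Inverting Fact~\ref{fact:degree} therefore gives, for all $1\le t<m$,
\begin{equation}\label{eq:nor}
\dist(e_1,t)\asymp e^{-\Theta(t^2/m)} .
\end{equation}

\subsection{Plurality}

\begin{theorem}\label{thm:plurality}
For plurality and all $2\le t<m$:
\begin{enumerate}
\item $\displaystyle\Gamma_2=\frac{m-2}{m\Lambda+m-2}$, where $\Lambda$ is the maximum of $P(0)$ over polynomials $P$ of degree at most $t-2$ with $|P|\le1$ on $[m-2]$.
\item $\Gamma_k\asymp\bigl(\frac1k+\frac1{t^2}\bigr)e^{-\Theta(t^2/m)}$ for all $2\le k\le m$.
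\item $\Rat(e_1,t)\asymp1+m/t^2+\sqrt m\,e^{-\Theta(t^2/m)}$.
\item $\Reg^{\rm rand}$ and $\Reg^{\rm det}$ are both $\asymp e^{-\Theta(t^2/m)}$. For $n\ge m$, $\Reg_n^{\rm ad}$ and $\Reg_n^{\rm na}$ are both $\asymp e^{-\Theta(X)}$, where $X=\frac tm\min(t,\ln n)$.
\end{enumerate}
\end{theorem}

The centered plurality vector is $\ba=e_1-u$. Lemma~\ref{lem:dist} applies to it with $\zeta=1-1/m$, so $\err\asymp e^{-\Theta(t^2/m)}$ by \eqref{eq:nor}.

\begin{proof}[Proof of (1)]
We use Lemma~\ref{lem:pair}. Suppose that $\nu$ satisfies \eqref{eq:balance} and that $a$ has margin $\gamma\ge0$ in $\bs_\nu$. Put $d=\plu(a)-\plu(b)\ge\gamma$ and $y=1-\plu(a)-\plu(b)$. Taking $F(i,j)=P(i-1)$ for an optimal $P$ gives $\Lambda d\le y$. Also $\plu(a)\ge\gamma+y/(m-2)$ and $\Lambda\ge1$. Thus
\[
1=y+2\plu(a)-d\ge2\gamma+\Bigl(\frac{m\Lambda}{m-2}-1\Bigr)d\ge\Bigl(1+\frac{m\Lambda}{m-2}\Bigr)\gamma .
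\]

Conversely, duality gives $\phi\in\R^{m-2}$ with $\|\phi\|_1=\Lambda$ such that $P(0)=\sum_{x=1}^{m-2}\phi_xP(x)$ for all $P$ of degree at most $t-2$. Let $z=(m-2)/(m\Lambda+m-2)$ and $w=z\Lambda/(m-2)$. Define $\nu(1,2)=z+w$ and $\nu(2,1)=w$, and for $x\in[m-2]$ define
\[
\nu(x+1,x+2)=z(-\phi_x)_+,\qquad\nu(x+2,x+1)=z(\phi_x)_+ .
\]
All other entries are zero, and the total mass is $z+2w+z\Lambda=1$. For $F\in\mathcal F_t$, the function $F(x+1,x+2)$ is a polynomial in $x$ of degree at most $t-2$, so \eqref{eq:balance} holds. Candidate $a$ has plurality score $z+w$, and every other candidate has $w$.
\end{proof}

\begin{proof}[Proof of (2)]
Theorem~\ref{thm:main}(1) gives $\Gamma_k\ge\err/k$. This is the required lower bound when $t^2>m/48$, since then $1/t^2<48/k$. When $t^2\le m/48$, Theorem~\ref{thm:main}(2) and Lemma~\ref{lem:bump}(2) also give $\Gamma_k\ge\Gamma_m\ge\frac1{24t^2}-\frac1m\ge\frac1{48t^2}$.

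For the upper bound, take $k$ profiles attaining $\Gamma_k$, and let $T$ be the set of their designated winners. First suppose $t^2\le m$. Restrict the profiles to $T$, which cannot decrease the plurality score of a member of $T$. On the $k$ positions, use the scoring vector $q_j=g_s(\frac{j-1}{k-1})$ with $s=\lceil t/2\rceil$. It has degree less than $t$, so the restricted profiles have the same $q$-scores. It dominates plurality, and its mean is at most $1/k+8/t^2$. Some $a\in T$ has $q$-score at most this mean, and so $\Gamma_k\le1/k+8/t^2$.

Now suppose $t^2>m$, and let $s=\lceil t/4\rceil$. Let $P$ attain $\varepsilon=\dist(e_1,s)\le\frac12$, and put
\[
q_j=\bigl(P(j)/P(1)\bigr)^2\,g_s\bigl(\tfrac{j-1}{m-1}\bigr)\qquad(j\in[m]).
\]
Then $q\in R_{m,t}$ and $q\ge e_1$. Since $q_1=1$, we have $\sum_j(q-e_1)_j\le8\varepsilon^2m/s^2\le128\varepsilon^2$. Let $a$ have the least $q$-score in $T$. In the profile belonging to $a$,
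\[
(k-1)\Gamma_k\le\sum_{b\in T\setminus\{a\}}\bigl(\plu(a)-\plu(b)\bigr)\le\sum_{b\in C}\bigl(\score^q(b)-\plu(b)\bigr)\le128\varepsilon^2 .
\]
The claim follows from \eqref{eq:nor}.
\end{proof}

\begin{proof}[Proof of (3)]
Here $\mu=1/m$. Let $\varepsilon=\dist(e_1,t)$. There is $q\in R_{m,t}$ with $e_1\le q\le e_1+2\varepsilon$, so $\Psi(e_1,t)\le\max(1,\sqrt{2m\varepsilon})$. Conversely, if $q$ is feasible for $\rho$ in the definition of $\Psi$, then $q/q_1$ is within $\rho^2/m$ of $e_1$. So $\Psi(e_1,t)\ge\max(1,\sqrt{m\varepsilon})$. Now use \eqref{eq:nor} and Theorem~\ref{thm:ratio}, applied at $t$ for the lower bound and at $\lfloor t/2\rfloor$ for the upper bound.
\end{proof}

\begin{proof}[Proof of (4)]
The first sentence follows from Theorem~\ref{thm:main}, Lemma~\ref{lem:dist}, and \eqref{eq:nor}. For the second, let
\[
\omega_0(h)=\max\{p_1-p_1':\ H^2(pK,p'K)\le h\}.
\]
Then $\frac23\omega_0\le\omega\le\omega_0$. For the first inequality, mix both $p$ and $p'$ with $e_1$, giving $e_1$ weight $1/m$. This makes $\ba\cdot p'\ge0$ and does not increase $H^2$. Throughout the proof, $A$ is a uniform $(t-1)$-subset of $[m-1]$, so that row $j$ of $K$ is the law of $1+|A\cap[j-1]|$.

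\emph{Upper bound.} Let $H^2(pK,p'K)\le h$, and put $\theta=t/(8m)$. Let $A'$ contain each element of $[m-1]$ independently with probability $\theta$, and let $Y=|A'\cap[j-1]|$. We have $\Pr[|A'|\ge t]\le(em\theta/t)^t\le e^{-t}$. Conditioned on any size less than $t$, the set $A'$ is distributed as a uniform subset of $A$ of that size. In that case $Y$ can be generated from $|A\cap[j-1]|$ without knowing $j$. So the laws of $Y$ under $j\sim p$ and $j\sim p'$ are within total variation distance $\delta=\sqrt{2h}+e^{-t}$.

Let $f(z)=\sum_j(p_j-p_j')z^{j-1}$. For $|z|\le1$ we have $|f(z)|\le2$. We also have $|f(1-\theta+\theta z)|\le2\delta$, since this is the difference of the two generating functions of $Y$. Thus the analytic function $\xi\mapsto f(\frac{\xi-1}{\xi+1})$ is bounded by $2$ on $\operatorname{Re}\xi\ge0$, and by $2\delta$ on the line $\operatorname{Re}\xi=(1-\theta)/\theta$. Hadamard's three-lines theorem at $\xi=1$ gives $|f(0)|\le2\delta^{\theta/(1-\theta)}$. Since also $|f(0)|\le1$, we conclude that $\omega_0(h)\le2\delta^\theta$.

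Regret is at most $1$, so we may assume $X>1$. Then $m/t\le\ln n$, and $h=m\ln m/(nt)$ satisfies $h\le(\ln n)^2/n\le3/\sqrt n$. Hence $\delta\le4\exp(-\min(t,\ln n)/4)$. Theorem~\ref{thm:samples} gives $\Reg_n^{\rm na}=O(e^{-X/32})$.

\emph{Lower bound.} Let $D=\lceil\ln(8n)\rceil\le\ln n+4$. If $D\ge t$, then $t^2/m\le X+4$, and the bound for exact queries suffices. So suppose $D<t$, in which case $X=\frac tm\ln n$. By Theorem~\ref{thm:samples}, it is enough to show $\omega_0(h)\ge e^{-O(X+1)}$ for $h=1/(8n)$.

If $t>m/16$, take $p'=e_2$ and $p=(1-h)e_2+he_1$. These give $\omega_0(h)\ge h\ge e^{-16X}/8$.

If $t\le m/16$, let $W=\lfloor Dm/(8t)\rfloor$. Then $D\le W\le m-1$ and $D^2/W\le16Dt/m\le16X+4$. Apply \eqref{eq:nor} and \eqref{eq:dual1} with $I=\{1\}$, using $W+1$ positions and degree less than $D$. We obtain distributions $p,p'$ on $[W+1]$ that have equal moments of degree less than $D$ and satisfy $p_1-p_1'\ge e^{-O(X+1)}$.

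Let $Z=|A\cap[W]|$. For $j\le W+1$, conditioned on $Z$, the probability that $|A\cap[j-1]|=y$ is
\[
\binom{j-1}y\binom{W-j+1}{Z-y}\Big/\binom WZ .
\]
This is a polynomial in $j$ of degree at most $Z$. So, conditioned on any value $Z<D$, the distributions $p$ and $p'$ induce the same law. Therefore
\[
H^2(pK,p'K)\le\TV(pK,p'K)\le\Pr[Z\ge D]\le\binom WD\Bigl(\frac tm\Bigr)^D\le\Bigl(\frac e8\Bigr)^D\le e^{-D}\le h.\qedhere
\]
\end{proof}

\subsection{Approval and veto}

The $r$-approval rule gives one point to each of the first $r$ positions.

\begin{corollary}
Let $1\le r\le m/2$ and $2^{3-m}\le\varepsilon\le\frac1{12}$. The least query size that achieves regret at most $\varepsilon$ for $r$-approval is $\Theta\bigl(\sqrt{rm}+\sqrt{m\log(1/\varepsilon)}\bigr)$, for both deterministic and randomized algorithms.
\end{corollary}

\begin{proof}
Here $\zeta=1-r/m\ge\frac12$. Theorem~\ref{thm:main} and Lemma~\ref{lem:dist} place both regrets between $\frac14\dist(\ba,t)$ and $4\dist(\ba,t)$. Apply Fact~\ref{fact:degree} with $W=m-1$.
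\end{proof}

Veto shows that ordinary distance cannot replace $\err$ in general. Its centered vector is $\ba=u-e_m$, which is exactly as far from $R_{m,t}$ as plurality is. For $t^2\le m/48$, this distance is $\Theta(1)$. However, $\lambda=0$ and $q=1/m$ give $\Reg^{\rm rand}\le\err\le1/m$. In the same range, Lemma~\ref{lem:bump}(2), with the positions reversed, gives $\up(-\ba,t)\ge1/(48t^2)$. So $\Reg^{\rm det}=\Omega(1/t^2)$, and for constant $t$ randomization improves the regret by a factor $\Omega(m)$.

\section{Discussion}

A scoring rule outside $R_{m,t}$ need not be abandoned. Its optimal additive loss is governed by how tightly a polynomial of degree less than $t$ can be sandwiched around its scoring vector, and the same polynomial gives an algorithm. The answers vary widely among rules that the exact characterization treats alike. With exact responses, queries of size $O(\sqrt m)$ recover every plurality winner with a fixed constant margin. A small constant regret for $\lfloor m/2\rfloor$-approval requires queries of size $\Omega(m)$.

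Several gaps remain. We determine $\Gamma_2$ and $\Gamma_m$ exactly for every rule, but the regrets only within factors of four and three. We determine the intermediate thresholds $\Gamma_k$ for plurality, up to the constants in Theorem~\ref{thm:plurality}, but only within a factor $k$ in general. The algorithm of Theorem~\ref{thm:ratio} may use up to $2\sqrt\Psi$ more candidates per query than the lower bound allows, and we do not know whether $\Rat(\ba,t)\asymp\Phi(\ba,t)$ always holds. Finally, Theorem~\ref{thm:samples} leaves a factor $O(\log m)$ in the number of voters for nonadaptive algorithms, and a factor $O(\frac mt\log m)$ for adaptive ones. It would be interesting to identify the rules for which adaptivity gives a substantial saving.

\end{document}
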